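\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\obs}{obs}
\newcommand{\obsout}{\obs_{\mathrm{out}}}
\newcommand{\eps}{\varepsilon}

\title{Triangulations with Obstacle Number Greater than One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{obstacle number} of a graph is the least number of connected
plane sets that, in some straight-line drawing, avoid all edges and
meet all non-edges. Berman, Chappell, Faudree, Gimbel, Hartman, \&
Williams used SAT solvers to show that the icosahedron and the
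gyroelongated $4$- and $6$-bipyramids have obstacle number $2$.

We give a short, self-contained proof that uses no computer. It applies
to the gyroelongated $n$-bipyramid for every $n\ge4$, and so settles a
conjecture of those authors. It also shows that every $5$-connected
planar triangulation needs at least two obstacles.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simple, and $p\sim q$ means that $p$ and $q$ are
adjacent. In a straight-line drawing of a graph $G$, a \emph{non-edge}
is the segment between two nonadjacent vertices. An \emph{obstacle
representation} of $G$ consists of such a drawing and a family of
connected plane sets, the \emph{obstacles}, whose union misses the
drawing and meets every non-edge. The \emph{obstacle number} $\obs(G)$
is the smallest possible size of the family. If one obstacle is required
to lie in the unbounded face of the drawing, the minimum is the
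\emph{outside obstacle number} $\obsout(G)$. Thus
$\obs(G)\le\obsout(G)$.

For $n\ge4$, let $X_n$ be the graph with vertex set
$\mathbb Z_{2n}\cup\{N,S\}$ in which each $i\in\mathbb Z_{2n}$ is
adjacent to $i\pm1$ and $i\pm2$, the \emph{pole} $N$ is adjacent to the
even residues, and the pole $S$ to the odd ones. This is the skeleton of
the \emph{gyroelongated $n$-bipyramid}; in particular $X_5$ is the
icosahedron.

Alpert, Koch, \& Laison~\cite{AKL}, who introduced obstacle numbers,
asked whether one obstacle suffices for all planar graphs, and how many
the icosahedron needs. Both questions were answered in~\cite{B}.

\begin{theorem}[Berman \textit{et al.}]\label{T:old}
$\obs(X_4)=\obs(X_5)=\obs(X_6)=2$.
\end{theorem}

The lower bounds in~\cite{B} come from encoding necessary conditions on
the orientations of triples as a Boolean formula, one for each graph,
which a SAT solver then refutes. The upper bounds are given by drawings.
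Larger $n$ were beyond the reach of the computation, and it is
conjectured there that $\obsout(X_n)=2$ for all $n\ge4$. Proofs by hand
are known for some nonplanar graphs of obstacle number $2$; see Pach \&
Sar\i\"oz~\cite{PS} and Chaplick, Lipp, Park, \& Wolff~\cite{CLPW}. We
know of no earlier proof of Theorem~\ref{T:old} without a computer.

Call a nonempty graph \emph{locally cyclic} if the neighbors of each
vertex induce a cycle of length at least $4$. Such a graph contains no
$K_4$, and each of its edges lies in exactly two triangles. We will show
that if a locally cyclic graph can be represented with one obstacle,
then two of its induced $4$-cycles share a vertex.

In Section~\ref{S:out} we prove this when the obstacle avoids all
triangles. We walk from a vertex of the convex hull through adjacent
triangles until we find two triangles that cross as a six-pointed star,
and the star forces the $4$-cycles. In Section~\ref{S:obs} a parity
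argument reduces the general case to this one. In Section~\ref{S:gyro}
we apply the result to $X_n$ and give coordinates for a representation
with two obstacles. This proves Theorem~\ref{T:old} and the conjecture
together.

Some ingredients have earlier sources, although we prove everything that
we use. Chaplick \textit{et al.}~\cite[Section~3]{CLPW} use the facts that an
outside obstacle avoids the convex hull of each clique and that crossing
cliques force edges; Lemma~\ref{L:star} is a version of their Lemma~4(a)
for two triangles. Viewing the fan at a hull vertex as a terrain is a
known device (see, e.g.,~\cite{Si}). Statement (X) below is the standard
X-property of terrains, and Lemma~\ref{L:order} is the analogue of part of
Froese \& Renken's description of induced cycles in terrain visibility
graphs~\cite[Prop.~3.4]{FR}.

Two observations will be used throughout. The first is from~\cite{B}.

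\begin{observation}\label{O:perturb}
In a representation with one obstacle, we may assume that no three
vertices are collinear.
\end{observation}

Indeed, the face containing the obstacle is open and connected. Replace
the obstacle by a compact connected subset of that face containing a
small disk about a point of each non-edge. This obstacle remains valid
under all sufficiently small movements of the vertices.

In a drawing, a \emph{triangle} means the closed convex hull of three
pairwise adjacent vertices. A set is \emph{covered} if it is contained in
the union of all triangles.

\begin{observation}\label{O:empty}
If $G$ contains no $K_4$ and no non-edge is covered, then a triangle
contains no vertices other than its own three.
\end{observation}

This holds because a fourth vertex would be adjacent to all three.

\section{Outside Obstacle Number}\label{S:out}

An obstacle in the unbounded face misses every triangle, and so cannot
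block a covered non-edge. Accordingly, throughout this section $G$ is a
locally cyclic graph, drawn with no three vertices collinear and
\emph{with no non-edge covered}.

Let $v$ be a corner of the convex hull of the drawing, and let $C$ be the
cycle induced by its neighbors. Choose coordinates with $v$ at the origin
and all other vertices in the half-plane $y>0$. Apply the projective map
\[
(x,y)\longmapsto(x/y,\,1/y),
\]
which preserves this half-plane and takes segments in it to segments. The
segment from a vertex $p$ to $v$ becomes the vertical ray going up from
$p$, and a triangle $vpq$ becomes the half-strip on and above the segment
$pq$. The vertices other than $v$ now have distinct $x$-coordinates, and
we write $p<q$ when $p$ is to the left of $q$. By
Observation~\ref{O:empty},
\begin{equation}\label{E:below}
\text{if $pq$ is an edge of $C$ and $p<s<q$, then $s$ lies below $pq$.}
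\end{equation}
Let $a$ and $d$ be the leftmost and rightmost vertices of $C$; see
Figure~\ref{F:main}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.8,dot/.style={circle,fill,inner sep=1.5pt}]
\begin{scope}
\coordinate (a) at (-2,2); \coordinate (d) at (2,2);
\coordinate (b) at (-1.2,0); \coordinate (c) at (1.2,0);
\coordinate (m) at (0,.35);
\draw[gray,->] (a)--(-2,4); \draw[gray,->] (b)--(-1.2,4);
\draw[gray,->] (m)--(0,4); \draw[gray,->] (c)--(1.2,4);
\draw[gray,->] (d)--(2,4);
\draw[thick] (a)--(d)--(b)--(m)--(c)--cycle;
\node[dot,label=left:$a$] at (a) {};
\node[dot,label=right:$d$] at (d) {};
\node[dot,label=below:$b$] at (b) {};
\node[dot,label=below:$c$] at (c) {};
\node[dot] at (m) {};
\node at (0,4.4) {to $v$};
\end{scope}
\begin{scope}[xshift=8.5cm]
\coordinate (l) at (-4,3); \coordinate (r) at (4,3);
\coordinate (z) at (0,0);
\coordinate (p) at (-2,.8); \coordinate (q) at (2,.8);
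\fill[gray!15] (p) rectangle (2,4);
\fill[gray!15] (l)--(z)--(r)--cycle;
\draw[thick] (l)--(z)--(r)--cycle;
\draw[thick,<->] (-2,4)--(p)--(q)--(2,4);
\draw[dashed] (p)--(r) (q)--(l);
\node[dot,label=left:$\ell$] at (l) {};
\node[dot,label=right:$r$] at (r) {};
\node[dot,label=below:$z$] at (z) {};
\node[dot,label=below:$p$] at (p) {};
\node[dot,label=below:$q$] at (q) {};
\node at (0,4.4) {to $v$};
\end{scope}
\end{tikzpicture}
\caption{Left: the cycle $C$ in Lemma~\ref{L:order}. Right: the star in
Lemma~\ref{L:star}; the dashed segments are covered.}
\label{F:main}
\end{figure}

\begin{lemma}\label{L:order}
The vertices $a$ and $d$ are adjacent. If $c,a,d,b$ are consecutive on
$C$, then $b<c$.
\end{lemma}

\begin{proof}
First note that
\begin{equation}\tag{X}
\text{if $pq$ and $st$ are edges of $C$ and $p<s<q<t$, then $p\sim t$.}
\end{equation}
For by \eqref{E:below}, $s$ is below $pq$ and $q$ is below $st$. So the
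two edges cross, and $st$ has the greater slope. The segment $pt$ then
lies above the path from $p$ through the crossing to $t$, and is covered.

Suppose that both neighbors on $C$ of a vertex $u\in C$ are to its right,
and let $t$ be the one farther right. We claim that $t=d$, and that a
vertex of $C$ to the left of $u$ must be adjacent to $d$. Follow the path
$C-u-t$ from the neighbor of $u$, which lies between $u$ and $t$. Let $w$
be the first vertex of this path not between $u$ and $t$, if there is one.
Apply (X) to $ut$ and the edge by which we reached $w$. If $w>t$, we
obtain a chord $uw$ of $C$, which is impossible. If $w<u$, we obtain
$w\sim t$, so $w$ ends the path. The claim follows.

Taking $u=a$ gives $a\sim d$. By \eqref{E:below}, the other vertices of
$C$ lie below the line $ad$; now let $u$ be one that is farthest from it.
If its neighbors on $C$ satisfied $p<u<q$, then $pq$ would pass above $u$
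and be covered, giving a chord. So, by left--right symmetry, we may assume
that both are to the right of $u$. By the claim, $u=b$, and $a$ is the
only vertex of $C$ to its left. Hence $b<c$.
\end{proof}

Let $W$ be the closed strip between the vertical lines through $a$ and
$d$. Call a vertex $p$ of $G-v$ \emph{inner} if $a<p<d$.

\begin{lemma}\label{L:walk}
There is a triangle $\ell zr$ with $\ell\le a<z<d\le r$ and with $z$ below
$\ell r$, such that the convex set $K$ of points of $W$ on or above the
path $\ell zr$ is covered and contains no inner vertex except $z$.
\end{lemma}

\begin{proof}
Call an edge $pq$ of $G-v$ \emph{long} if $p\le a$ and $d\le q$. A
triangle with a long edge has exactly two long edges, unless its third
vertex is $v$ or is inner, in which case it has one. The third vertex is
$v$ only for the triangle $vad$.

Start in $vad$ and walk from triangle to triangle across long edges,
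never turning back. Each edge is in exactly two triangles, and $vad$ has
only one long edge, so no triangle is repeated. The walk therefore ends by
crossing a long edge $\ell r$ into a triangle $\ell zr$ with $z$ inner. No
earlier triangle of the walk has an inner vertex.

The part of $W$ on or above $ad$ is the triangle $vad$, and the part of $W$
between two successive long edges lies in their common triangle. By
induction, the part of $W$ on or above $\ell r$ lies in the union of the
triangles preceding $\ell zr$. By Observation~\ref{O:empty}, this part
contains no inner vertex, so $z$ is below $\ell r$. The rest of $K$ lies
in the triangle $\ell zr$, which contains no inner vertex except $z$.
\end{proof}

\begin{lemma}\label{L:star}
If $pq$ is an edge of $C$ with $p<z<q$ and $p,q\notin K$, then $p\sim r$
and $q\sim\ell$.
\end{lemma}

\begin{proof}
By hypothesis $p$ is below $\ell z$ and $q$ is below $zr$, and by
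\eqref{E:below}, $z$ is below $pq$. So the line $zr$ crosses the line $pq$
from below, at a point between $z$ and $q$. Hence $r$ is above the line
$pq$, and $p$ is above the line $zr$. Also $p$ is below $\ell r$.
Consequently the part of the segment $pr$ to the left of $q$ lies in the
triangle $vpq$, and the remaining part lies between $zr$ and $\ell r$, in
the triangle $\ell zr$. Thus $p\sim r$, and symmetrically $q\sim\ell$.
\end{proof}

\begin{proposition}\label{P:out}
If a locally cyclic graph has a drawing with no three vertices collinear
and no non-edge covered, then it has two distinct induced $4$-cycles with
a common vertex.
\end{proposition}

\begin{proof}
The ray going up from $z$ lies in $K$, so $z\in C$. Since $K$ is convex
and covered, no vertex nonadjacent to $z$ lies in $K$. By the choice of $a$
and $d$, we have $\ell\not\sim v$ unless $\ell=a$, and $r\not\sim v$
unless $r=d$.

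Suppose first that $z\notin\{b,c\}$. Then $z$ is adjacent to neither $a$
nor $d$, so $a,d\notin K$; in particular $\ell\ne a$ and $r\ne d$.
Lemma~\ref{L:star}, applied to $ad$, shows that $varz$ and $vd\ell z$ are
induced $4$-cycles.

Otherwise, by symmetry, let $z=b$. Then $a\not\sim z$, so $a\notin K$ and
$\ell\ne a$. Also $c\notin K$, because $c$ is inner. Since $a<b<c$,
Lemma~\ref{L:star} applies to $ac$ and gives $a\sim r$ and $c\sim\ell$.
One induced $4$-cycle contains both $b$ and $c$: it is $acbd$ if $b\sim c$,
and $vb\ell c$ if not. Another contains exactly one of $b$ and $c$: it is
$varb$ if $r\ne d$, and $vc\ell d$ if $r=d$.
\end{proof}

\section{Obstacle Number}\label{S:obs}

We return to ordinary drawings, and allow the obstacle to lie in any face.

\begin{lemma}\label{L:avoid}
Let $G$ be a locally cyclic graph whose induced $4$-cycles are pairwise
vertex-disjoint. In a representation of $G$ with one obstacle $O$ and no
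three vertices collinear, $O$ misses every triangle.
\end{lemma}

\begin{proof}
A triangle that meets $O$ contains $O$ in its interior; call it
\emph{full}. Fix $o\in O$, and take a ray from $o$ through no vertex. It
crosses one side of each full triangle, and zero or two sides of every
other triangle. As every edge lies in two triangles, the number of full
triangles is even. So it suffices to show that there cannot be two of them,
$T$ and $T'$. We use the following fact: a non-edge starting at a vertex
$p$ of a full triangle meets the interior of that triangle, so its other
end lies in the open angle of the triangle at $p$.

Suppose that $T=vpq$ and $T'=vp'q'$ share a vertex $v$. If
$p'\notin\{p,q\}$, then $p'$ is nonadjacent to $p$ or to $q$, as there is no
$K_4$. So $p'$ lies strictly on the same side of the line $pq$ as $v$. The
same applies to $q'$. Since $T\ne T'$, the ray from $v$ through $o$
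crosses $p'q'$ strictly before $pq$. Exchanging $T$ and $T'$ gives a
contradiction.

Suppose instead that $T$ and $T'$ share no vertex. Let $H$ be the bipartite
graph on their six vertices formed by the edges of $G$ between them. As $G$
has no $K_4$, the graph $H$ has maximum degree at most $2$ and no
$4$-cycle. Each corner of the convex hull of $T\cup T'$ is a vertex of one
triangle and lies outside the other. It therefore lies in at most one open
angle of the other, and so has degree $2$ in $H$. There are at least three
corners. Hence $H$ is a $6$-cycle, a path on six vertices, or a path on five
vertices together with an isolated vertex. Number the vertices
$x_1,x_2,\dots$ along the cycle or path.

In the first two cases, $x_1x_2x_4x_5$ and $x_2x_3x_5x_6$ are induced
$4$-cycles of $G$ with a common vertex, contrary to hypothesis. In the
last case, the corners are $x_2,x_3,x_4$. They are pairwise adjacent, so
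they form a full triangle that differs from $T$ and shares a vertex with
it. We have already excluded this.
\end{proof}

\begin{theorem}\label{T:lower}
If $G$ is locally cyclic and its induced $4$-cycles are pairwise
vertex-disjoint, then $\obs(G)\ge2$.
\end{theorem}

\begin{proof}
Since $G$ is not complete, it needs an obstacle. If one sufficed, then by
Observation~\ref{O:perturb} and Lemma~\ref{L:avoid} there would be a
drawing with no three vertices collinear and no non-edge covered. This
contradicts Proposition~\ref{P:out}.
\end{proof}

A $5$-connected planar triangulation has no separating cycle of length $3$
or $4$, so it is locally cyclic and has no induced $4$-cycle.

\begin{corollary}
Every $5$-connected planar triangulation has obstacle number at least~$2$.
\end{corollary}

\section{Gyroelongated Bipyramids}\label{S:gyro}

\begin{lemma}\label{L:cycles}
For $n\ge4$, the graph $X_n$ is locally cyclic, and its induced $4$-cycles
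are pairwise vertex-disjoint.
\end{lemma}

\begin{proof}
The neighbors of a pole induce an $n$-cycle. The neighbors of $i$ are
$i-2$, $i-1$, $i+1$, $i+2$ and a pole; as $2n\ge8$, they induce a $5$-cycle
in this order.

The poles have no common neighbor, and a pole and a nonadjacent residue
$i$ have only the common neighbors $i\pm1$, which are adjacent. So an
induced $4$-cycle avoids the poles and consists of four steps from
$\{\pm1,\pm2\}$. Consecutive steps of opposite sign would give a chord or
a repeated vertex, so all four have the same sign. Their sum is a multiple
of $2n$. Thus $n=4$, and the cycle consists of all the even residues or
all the odd ones.
\end{proof}

The upper bound is due to Berman \textit{et al.}~\cite{B}, who show it by
a drawing with a vertical mirror. For completeness we give coordinates for
a drawing with the same symmetry, and verify them.

\begin{proposition}\label{P:upper}
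For $n\ge4$, we have $\obsout(X_n)\le2$.
\end{proposition}

\begin{proof}
Let $J=\{-1\}\cup\{0,2,4,\dots,2n-4\}$, and let $\eps>0$ be sufficiently
small. For $h\in J$, place the residues $-2-h$ and $1+h$ at
\[
L_h=(-1-\eps h^2,\,h)\qquad\text{and}\qquad R_h=(1+\eps h^2,\,h),
\]
respectively. This places each residue once. Put $N$ at $L_{2n}=(-1,2n)$
and $S$ at $R_{2n}=(1,2n)$. The drawing is symmetric in the $y$-axis.

Consider first a pair $L_h,R_k$. For $h,k\in J$ the residues are distinct
and differ by $h+k+3$, which lies between $1$ and $4n-5$. Hence
\[
L_h\sim R_k\quad\Longleftrightarrow\quad
h+k\le-1\ \text{ or }\ 2n-5\le h+k\le2n-1.
\]
This rule also holds for the poles, since the only neighbor of $N$ on the
right is $R_{-1}$. The segment $L_hR_k$ crosses the $y$-axis at height
$(h+k)/2+O(\eps)$. So the segment and the ray
\[
A=\{0\}\times[-\tfrac14,\,n-\tfrac{11}4],\qquad
B=\{0\}\times[n-\tfrac14,\,\infty)
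\]
miss the drawing, and together they meet every non-edge $L_hR_k$.

Next consider pairs on the left. The edges here are those of the path
through the points $L_h$, $h\in J$, in order of height, and the edges
$NL_h$ with $h\in J$, $h\ge0$. From each $L_h$ with $h\in J$, draw the open
horizontal ray to the left. These rays meet every non-edge on the left:
a segment joining nonconsecutive vertices of the path passes to the left
of the intermediate ones, and $NL_{-1}$ passes to the left of $L_0$.

The rays miss the path, which attains each height at most once. To see
that they miss all other edges, let $f(x,y)=x+1+\eps y^2$, which is
negative on the rays. On an edge $NL_h$ we have $y\ge h\ge0$ and
$x\ge-1-\eps h^2$, so $f\ge0$. Along an edge $L_hR_k$, the function $f$
starts nonnegative and, for small $\eps$, increases. On the edges with both
ends on the right, $f>0$.

Thus these rays, their mirror images, and $B$ all lie in the unbounded
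face. That face and $A$ are the required obstacles.
\end{proof}

Theorem~\ref{T:lower}, Lemma~\ref{L:cycles}, and Proposition~\ref{P:upper}
give $2\le\obs(X_n)\le\obsout(X_n)\le2$. We have proved the following,
which contains Theorem~\ref{T:old}.

\begin{theorem}
For every $n\ge4$, we have $\obs(X_n)=\obsout(X_n)=2$. In particular, the
icosahedron and the planar graph $X_4$ of order $10$ have obstacle
number~$2$.
\end{theorem}

\section{Open questions}

The condition on $4$-cycles cannot be dropped from Theorem~\ref{T:lower}:
the octahedron is locally cyclic and has a representation with one
obstacle~\cite{CLPW}.

\begin{question}
Which locally cyclic graphs have obstacle number $1$?
\end{question}

Our method gives no lower bound beyond $2$. It therefore does not decide the
conjecture of Berman \textit{et al.}~\cite{B} that two obstacles suffice
for all planar graphs, even in the following case.

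\begin{question}
Does every $5$-connected planar triangulation have obstacle number
exactly~$2$?
\end{question}

\end{document}
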